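\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\title{Log-concavity of the Rayleigh polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Rayleigh polynomial
\[
  \phi_n(\nu)=4^n\prod_{k=1}^n(\nu+k)^{\lfloor n/k\rfloor}
  \sum_{m\ge1}j_{\nu,m}^{-2n},
\]
formed from the positive zeros $j_{\nu,m}$ of the Bessel function $J_\nu$, has
strictly log-concave, and hence unimodal, coefficients. This strengthens the
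positivity conjectured by Lehmer and proved by Kishore in 1964. The degree of
$\phi_n$ is asymptotic to $n\log n$, and we show that its largest coefficient
occurs in degree $\mu n+o(\sqrt n)$ for an explicit constant $\mu$.

The proof realizes the power sum as the leading term of the Hilbert series of a
bigraded toric ring. This ring is finite over a subring with one generator for
each linear factor in the product above, so that the coefficients of $\phi_n$
in powers of $\nu+1$ are proportional to intersection numbers on an irreducible
variety. The method also applies to the quotients $J_{\nu+h}/J_\nu$ and to
quotients of Lommel polynomials.
\end{abstract}

\maketitle

\section{Introduction}

For $\nu>-1$, let $j_{\nu,1}<j_{\nu,2}<\cdots$ be the positive zeros of the
Bessel function $J_\nu$. The power sums
\[
  \sigma_n(\nu)=\sum_{m\ge1}j_{\nu,m}^{-2n}\qquad(n\ge1)
\]
were used by Euler and Rayleigh to compute the smallest zeros
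\cite[Chapter XV]{Watson}. They are the Taylor coefficients of a quotient of
Bessel functions,
\begin{equation}\label{eq:quotient}
  \frac{J_{\nu+1}(z)}{J_\nu(z)}
  =\sum_{n\ge1}4^n\sigma_n(\nu)\Bigl(\frac z2\Bigr)^{2n-1},
\end{equation}
and they are determined by the convolution recurrence \cite{Kishore63}
\begin{equation}\label{eq:recurrence}
  \sigma_1=\frac1{4(\nu+1)},\qquad
  (\nu+n)\sigma_n=\sum_{k=1}^{n-1}\sigma_k\sigma_{n-k}\quad(n\ge2).
\end{equation}
Up to elementary factors, their values at $\nu=1/2$ and $\nu=-1/2$ are the
Bernoulli and Genocchi numbers.

\bigskip

Each $\sigma_n$ is a rational function of $\nu$. Our subject is its numerator,
the \emph{Rayleigh polynomial}
\begin{equation}\label{eq:phi}
  \phi_n(\nu)=4^n\sigma_n(\nu)\prod_{k=1}^n(\nu+k)^{\lfloor n/k\rfloor}
  =\sum_{i=0}^{d_n}a_{n,i}\nu^i,
  \qquad d_n=\sum_{k=1}^n\Bigl\lfloor\frac nk\Bigr\rfloor-2n+1.
\end{equation}
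The first cases are $\phi_1=\phi_2=1$, $\phi_3=2$ and
\[
  \phi_4=5\nu+11,\qquad \phi_5=14\nu+38,\qquad
  \phi_6=42\nu^3+362\nu^2+1026\nu+946.
\]
The main result describes the shape of the coefficient sequence for all $n$.

\begin{theorem}\label{thm:main}
For every $n\ge1$, the coefficients of $\phi_n$ are positive and strictly
log-concave:
\[
  a_{n,i}^2>a_{n,i-1}\,a_{n,i+1}\qquad(0<i<d_n).
\]
In particular they are unimodal, and their maximum is attained at one index or
at two consecutive indices.
\end{theorem}

We deduce this from a stronger statement.

\begin{theorem}[Expansion at $\nu=-1$]\label{thm:shifted}
Write $\phi_n(\nu)=\sum_{i=0}^{d_n}c_{n,i}(\nu+1)^i$. Then the $c_{n,i}$ are
positive integers, and $c_{n,i}^2\ge c_{n,i-1}c_{n,i+1}$ for $0<i<d_n$.
\end{theorem}

For instance, the sequence $(c_{6,i})$ is $240,428,236,42$. Once unimodality is
known, a central limit theorem locates the peak. It lies far to the left of the
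middle, since $d_n\sim n\log n$.

\begin{corollary}[Position of the peak]\label{cor:peak}
Put $j(\nu)=j_{\nu,1}$ and $\mu=1-2j'(1)/j(1)\approx0.30$. If $a_{n,i_n}$ is a
largest coefficient of $\phi_n$, then $i_n=\mu n+o(\sqrt n)$.
\end{corollary}

Theorem \ref{thm:general} extends Theorems \ref{thm:main} and
\ref{thm:shifted} to the Taylor coefficients of $J_{\nu+h}/J_\nu$ for every
positive integer $h$, and to those of the corresponding quotients of Lommel
polynomials.

\bigskip

The study of $\phi_n$ began with Lehmer \cite{Lehmer}, who computed the first
twelve power sums and observed the form of their denominators and the
positivity of their numerators. Kishore \cite{Kishore64} proved that $\phi_n$
has positive integer coefficients. Later work concentrated on $q$-analogues of
this fact. Delest and F\'edou \cite{DF} related a $q$-analogue of
\eqref{eq:quotient} to parallelogram polyominoes, and Lalanne obtained
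$q$-versions of Kishore's theorem from weighted trees and Dyck paths; see
\cite{Lalanne} and the account in \cite{KS}. Kim and Stanton
\cite[Conjecture 8.2]{KS} proposed a finite version for Lommel polynomials. We
recall the question of unimodality as a conjecture attributed to Kishore,
although we have not been able to confirm this attribution from the original
papers. We know of no earlier proof of unimodality or of log-concavity.

The usual elementary arguments do not apply. Log-concavity is not preserved by
sums such as the one in \eqref{eq:recurrence}. Moreover $\phi_n$ need not be
real-rooted: the cubic $\frac12\phi_6(x-3)=21x^3-8x^2-6x-4$ violates Newton's
inequalities, because $6^2<3\cdot8\cdot4$.

We use instead the Khovanskii--Teissier inequalities, in the manner of Huh
\cite{Huh}. Aluffi \cite{Aluffi} studied the polynomials which record the
classes of irreducible subvarieties of products of projective spaces, under the
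name of covolume polynomials. Cid-Ruiz, Li and Matherne \cite{CLM} showed that
the multidegree of a prime ideal in any positive $\NN^p$-grading is such a
polynomial, using the standardization technique of \cite{CCMM,CCC}. For toric
ideals this gives log-concavity properties of adjoint polynomials of cones
\cite{Aluffi,Li}. These are the closest earlier results, and the general
statement in Section \ref{sec:bigraded} is a form of the theorem of \cite{CLM}.

\bigskip

Our contribution is to find a variety whose class is proportional to $\phi_n$.
Consider the ring
\[
  R=\CC[x_iy_j:\ 0\le i<j\le n],
\]
and regard $x_iy_j$ as an interval of length $j-i$. If an interval of length
$k$ is given the weight $\nu+k$, then $4^n\sigma_n(\nu)$ is the leading
coefficient of the Hilbert series of $R$. There are $n+1-k$ intervals of length
$k$, so the results just quoted give log-concavity for
\[
  4^n\sigma_n(\nu)\prod_{k=1}^n(\nu+k)^{n+1-k}.
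\]
This is $\phi_n$ multiplied by about $n^2/2$ superfluous linear factors. They
cannot simply be cancelled: $(1+x)^2(1+x^2)$ is log-concave and $1+x^2$ is not.

We remove these factors geometrically. The intervals of length $k$ fall into
$\lfloor n/k\rfloor$ blocks of pairwise overlapping intervals, and we replace
each block by the sum of its members. These sums define a finite map from
$\operatorname{Spec}R$ to an affine space whose weights are exactly the linear
factors in \eqref{eq:phi}. The image is still irreducible, and its class is
proportional to $\phi_n$.

\section{The continued fraction and the ring of intervals}\label{sec:ring}

A \emph{walk} is a nonempty finite sequence of positive integers in which
consecutive entries differ by $1$. The following formula is an instance of the
path expansion of continued fractions \cite{Flajolet}.

\begin{lemma}\label{lem:walks}
For $n\ge1$,
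\begin{equation}\label{eq:walks}
  4^n\sigma_n(\nu)=\sum_{(k_1,\dots,k_{2n-1})}\
  \prod_{l=1}^{2n-1}\frac1{\nu+k_l},
\end{equation}
where the sum is over all walks with $k_1=k_{2n-1}=1$.
\end{lemma}

\begin{proof}
Put $w=z/2$ and $r_k=J_{\nu+k}(z)/J_{\nu+k-1}(z)$, a power series in $w$
without constant term. The relation
$J_{\nu+k-1}+J_{\nu+k+1}=(\nu+k)J_{\nu+k}/w$ gives
\begin{equation}\label{eq:cf}
  r_k=\frac{w}{\nu+k}\,(1+r_{k+1}r_k)\qquad(k\ge1).
\end{equation}
These equations determine the $r_k$, by induction on the power of $w$.

Now give each entry $m$ of a walk the weight $w/(\nu+m)$, and consider the
walks from $k$ to $k$ with all entries at least $k$. Such a walk is either the
single entry $k$, or it splits at its second visit to $k$ into the entry $k$, a
walk of the same kind for $k+1$, and a walk of the same kind for $k$. The
generating functions of these walks therefore satisfy \eqref{eq:cf} and equal
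the $r_k$. Taking $k=1$ and using \eqref{eq:quotient} proves the lemma.
\end{proof}

Fix $n\ge1$, and let
\[
  P=\{(i,j):\ 0\le i<j\le n\},
\]
ordered componentwise. The \emph{length} of $p=(i,j)$ is $|p|=j-i$. The set $P$
is closed under componentwise minimum and maximum. A maximal chain runs from
$(0,1)$ to $(n-1,n)$, raising one coordinate by $1$ at each step, and has
$2n-1$ elements. Recording the lengths of these elements is a bijection from
the maximal chains to the walks in \eqref{eq:walks}.

\begin{definition}
For $p=(i,j)\in P$ put $X_p=X_{i,j}=x_iy_j$. Let $R$ be the subalgebra of
$\CC[x_0,\dots,x_{n-1},y_1,\dots,y_n]$ generated by the $X_p$, with the
bigrading
\[
  \deg X_p=(1,\,|p|-1)\in\NN^2.
\]
\end{definition}

The bigrading is well defined, since it is induced by $\deg x_i=(1,-i)$ and
$\deg y_j=(0,j-1)$. As a subring of a polynomial ring, $R$ is a domain. For a
bigraded algebra $A$ we write
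$H_A(q_1,q_2)=\sum_{a,b}(\dim A_{a,b})q_1^aq_2^b$.

\begin{lemma}\label{lem:hilbert}
For $s,t>0$,
\begin{equation}\label{eq:V}
  \lim_{\eps\to0^+}\eps^{2n-1}H_R(e^{-\eps s},e^{-\eps t})
  =V(s,t):=\sum_{C}\ \prod_{p\in C}\frac1{s+(|p|-1)t},
\end{equation}
where $C$ runs over the maximal chains of $P$. In particular,
$V(\nu+1,1)=4^n\sigma_n(\nu)$.
\end{lemma}

\begin{proof}
We use the usual straightening argument for a distributive lattice
\cite{Hibi}. The distinct monomials which are products of the $X_p$ form a
basis of $R$. If such a product contains incomparable factors $X_{i,j'}$ and
$X_{i',j}$, with $i<i'$ and $j<j'$, replace them by $X_{i,j}$ and $X_{i',j'}$.
The monomial is unchanged, while the sum over all factors of the product of the
two indices increases by $(i'-i)(j'-j)>0$. The process therefore stops, and it
expresses the monomial as $X_{p_1}\cdots X_{p_m}$ with $p_1\le\dots\le p_m$.
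This expression is unique, because the monomial determines the sorted list of
first coordinates and the sorted list of second coordinates.

Grouping the monomials according to the set $\{p_1,\dots,p_m\}$ gives
\[
  H_R(q_1,q_2)=\sum_{C}\ \prod_{p\in C}
  \frac{q_1q_2^{|p|-1}}{1-q_1q_2^{|p|-1}},
\]
where now $C$ runs over all chains, including the empty one. At
$(q_1,q_2)=(e^{-\eps s},e^{-\eps t})$, the term of $C$ is asymptotic to
$\eps^{-\#C}\prod_{p\in C}(s+(|p|-1)t)^{-1}$. Only the maximal chains
contribute to the limit. The last assertion is Lemma \ref{lem:walks}.
\end{proof}

The elements of length $k$ are $(i,i+k)$ with $0\le i\le n-k$. Divide them into
\emph{blocks} according to the value of $\lfloor i/k\rfloor$. The number of
blocks is $\lfloor(n-k)/k\rfloor+1=\lfloor n/k\rfloor$. For a block $B$ of
elements of length $k$, put
\[
  \theta_B=\sum_{p\in B}X_p.
\]
This is a nonzero homogeneous element of bidegree $(1,k-1)$. For example, when
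$n=4$ the eight block sums are
\[
  X_{0,1},\ X_{1,2},\ X_{2,3},\ X_{3,4},\qquad
  X_{0,2}+X_{1,3},\ X_{2,4},\qquad X_{0,3}+X_{1,4},\qquad X_{0,4}.
\]
The next result accounts for the exponents in \eqref{eq:phi}. The choice of the
$\theta_B$ is modelled on Stanley's systems of parameters for balanced
complexes \cite{Stanley}, although here there are in general more than
$\dim R$ of them.

\begin{proposition}[Finiteness]\label{prop:finite}
The ring $R$ is a finitely generated module over the subalgebra generated by
the block sums $\theta_B$.
\end{proposition}

\begin{proof}
Let $\chi\colon R\to\CC$ be an algebra homomorphism which vanishes on every
$\theta_B$. We claim that $\chi(X_p)=0$ for all $p$. Otherwise, choose $p$ of
smallest length $k$ with $\chi(X_p)\ne0$, and let $B$ be its block. Since
$\chi(\theta_B)=0$, the block contains two elements $(i,i+k)$ and
$(i+g,i+g+k)$, with $0<g<k$, on which $\chi$ is nonzero. Both $(i+g,i+k)$ and
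$(i,i+g+k)$ belong to $P$, and
\begin{equation}\label{eq:uncross}
  X_{i,\,i+k}\,X_{i+g,\,i+g+k}=X_{i+g,\,i+k}\,X_{i,\,i+g+k}.
\end{equation}
Hence $\chi(X_{i+g,\,i+k})\ne0$. This element has length $k-g<k$, contrary to
the choice of $k$.

By the Nullstellensatz, each $X_p$ is nilpotent modulo the ideal generated by
the $\theta_B$. The quotient of $R$ by this ideal is therefore
finite-dimensional. By induction on the degree, homogeneous lifts of a basis of
the quotient generate $R$ as a module over the subalgebra generated by the
$\theta_B$.
\end{proof}

\section{A log-concavity theorem for bigraded domains}\label{sec:bigraded}

We need the Khovanskii--Teissier inequalities in the following form
\cite[Section 1.6]{Lazarsfeld}. If $L_1,L_2$ are nef classes on an irreducible
projective variety $Y$ of dimension $e$, then the intersection numbers
$m_i=(L_1^iL_2^{e-i}\cdot Y)$ are nonnegative and satisfy
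\begin{equation}\label{eq:KT}
  m_i^2\ge m_{i-1}m_{i+1}\qquad(0<i<e).
\end{equation}
For ample classes the $m_i$ are positive, so \eqref{eq:KT} says that $\log m_i$
is concave in $i$. Approximating nef classes by ample rational classes, we
obtain also
\begin{equation}\label{eq:KT2}
  m_{l+i}^{\,d}\ge m_l^{\,d-i}\,m_{l+d}^{\,i}
  \qquad(0<i<d,\ \ 0\le l\le e-d).
\end{equation}

The next proposition can be deduced from \cite{CLM}. We include a direct proof,
which uses the standardization of \cite{CCMM,CCC}.

\begin{proposition}\label{prop:LC}
Let $R$ be an $\NN^2$-graded $\CC$-algebra which is a domain. Suppose that $R$
is a finitely generated module over the subalgebra generated by nonzero
homogeneous elements $\theta_1,\dots,\theta_N$ of bidegrees
$(a_r,b_r)\ne(0,0)$. Suppose also that, for some integer $\delta$, the limit
\[
  V(s,t)=\lim_{\eps\to0^+}\eps^{\delta}H_R(e^{-\eps s},e^{-\eps t})
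\]
is finite and positive for all $s,t>0$. Then $d=N-\delta\ge0$ and
\begin{equation}\label{eq:class}
  V(s,t)\prod_{r=1}^N(a_rs+b_rt)=\sum_{i=0}^dc_is^it^{d-i},
\end{equation}
where the $c_i$ are nonnegative integers satisfying
\[
  c_i^2\ge c_{i-1}c_{i+1}\quad\text{and}\quad
  c_i^{\,d}\ge c_0^{\,d-i}c_d^{\,i}\qquad(0<i<d).
\]
\end{proposition}

\begin{proof}
Let $S=\CC[z_1,\dots,z_N]$, with $\deg z_r=(a_r,b_r)$, act on $R$ through
$z_r\mapsto\theta_r$. Since $R$ is a finitely generated graded $S$-module,
\[
  K(q_1,q_2)=H_R(q_1,q_2)\prod_{r=1}^N\bigl(1-q_1^{a_r}q_2^{b_r}\bigr)
\]
is a polynomial with integer coefficients. For $s,t>0$, the quantity
$\eps^{-d}K(e^{-\eps s},e^{-\eps t})$ tends to the left side of
\eqref{eq:class}, which is positive. It follows that the lowest homogeneous
part of $K(1-s,1-t)$ has degree $d$ and equals that left side. This proves
$d\ge0$ and \eqref{eq:class}, with integers $c_i$ which are not all zero.

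\smallskip
\emph{Passing to a standard bigrading.}
For each $r$, take a group of $a_r$ new variables of bidegree $(1,0)$ and $b_r$
new variables of bidegree $(0,1)$, and let $\pi_r$ be the product of the
variables in this group. Take also $d+1$ further variables of each of the two
bidegrees. Let $T$ be the polynomial ring in all these variables. It has
$\alpha+1$ variables of bidegree $(1,0)$ and $\beta+1$ of bidegree $(0,1)$, for
some $\alpha,\beta\ge d$.

Under $z_r\mapsto\pi_r$, the ring $T$ is a free $S$-module, with basis the
monomials divisible by no $\pi_r$. Hence
\[
  A=R\otimes_ST
\]
is free over $R$ and finitely generated as a module over $T$, and
\begin{equation}\label{eq:HA}
  H_A=\frac{H_RH_T}{H_S}
  =\frac{K(q_1,q_2)}{(1-q_1)^{\alpha+1}(1-q_2)^{\beta+1}}.
\end{equation}

The ring $A$ is a domain. Indeed, $\theta=\theta_1\cdots\theta_N$ is a nonzero
element of the domain $R$, and $A$ is free over $R$, so $A$ embeds in
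$A[\theta^{-1}]$. In this localization the variables of the $r$th group are
units, and the defining relation $\pi_r=\theta_r$ eliminates one of them. Thus
$A[\theta^{-1}]$ is a localization of a polynomial ring over $R[\theta^{-1}]$,
and is a domain.

\smallskip
\emph{Identifying the coefficients.}
Expand $K$ in powers of $1-q_1$ and $1-q_2$ in \eqref{eq:HA}. For all
sufficiently large $a$ and $b$, the term $(1-q_1)^i(1-q_2)^l$ contributes
\[
  \binom{a+\alpha-i}{\alpha-i}\binom{b+\beta-l}{\beta-l}
\]
to the coefficient of $q_1^aq_2^b$ if $i\le\alpha$ and $l\le\beta$, and
contributes zero otherwise. Since $\alpha,\beta\ge d$, the Hilbert polynomial
of $A$ has degree $\alpha+\beta-d$, and its top homogeneous part is
\begin{equation}\label{eq:top}
  \sum_{i=0}^dc_i\,\frac{a^{\alpha-i}}{(\alpha-i)!}\,
  \frac{b^{\beta-d+i}}{(\beta-d+i)!}.
\end{equation}

The $T$-module $A$ defines a coherent sheaf $\mathcal F$ on
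$\PP^\alpha\times\PP^\beta$, which is nonzero because \eqref{eq:top} is
nonzero. As $A$ is a domain, the kernel of $T\to A$ is a bihomogeneous prime
ideal, and $A$ is torsion-free over the image of $T$. Thus $\mathcal F$ is a
torsion-free sheaf of some rank $\rho\ge1$ on an irreducible subvariety
$Y\subset\PP^\alpha\times\PP^\beta$.

Let $e=\dim Y$, and let $L_1,L_2$ be the two hyperplane classes. By asymptotic
Riemann--Roch, the top homogeneous part of the Hilbert polynomial of
$\mathcal F$ is $\rho\,((aL_1+bL_2)^e\cdot Y)/e!$. Comparing with
\eqref{eq:top}, we find that $e=\alpha+\beta-d$ and
\[
  c_i=\rho\,\bigl(L_1^{\alpha-i}L_2^{\beta-d+i}\cdot Y\bigr)
  \qquad(0\le i\le d).
\]
The classes $L_1$ and $L_2$ are nef, so the remaining assertions follow from
\eqref{eq:KT} and \eqref{eq:KT2}.
\end{proof}

Strict inequalities will come from a translation of the variable. It is
classical that a positive translation preserves log-concavity; see
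\cite{Hoggar}. We need the following strict version.

\begin{lemma}\label{lem:shift}
Let $c_0,\dots,c_d$ be a positive log-concave sequence, and write
$\sum_lc_l(x+1)^l=\sum_ia_ix^i$. Then $a_0,\dots,a_d$ are positive, and
$a_i^2>a_{i-1}a_{i+1}$ for $0<i<d$.
\end{lemma}

\begin{proof}
Positivity is clear. Define iterated tail sums by $c^{(0)}_m=c_m$ and
$c^{(r+1)}_m=\sum_{l=m}^dc^{(r)}_l$. Each sequence $c^{(r)}$ is positive and
log-concave on $0\le m\le d$. Indeed, after reversing the order, taking tail
sums is convolution with a sequence of ones, and convolution preserves
log-concavity of positive sequences \cite{Hoggar}. For $r\ge1$ we have
\[
  c^{(r)}_m=\sum_{l\ge m}\binom{l-m+r-1}{r-1}c_l,
  \qquad\text{so that}\qquad a_i=c^{(i+1)}_i.
\]

Fix $0<i<d$ and let $D=d-i+1$. Put $g_m=c^{(i)}_{i-1+m}$ for $0\le m\le D$.
Then
\[
  a_{i-1}=g_0,\qquad a_i=\sum_{m=1}^Dg_m,\qquad
  a_{i+1}=\sum_{m=2}^D(m-1)g_m.
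\]
Log-concavity gives $g_kg_l\ge g_0g_{k+l}$ whenever $k+l\le D$. Discarding from
$a_i^2$ the terms with $k+l>D$, which include $g_D^2>0$, we obtain
\[
  a_i^2>\sum_{\substack{k,l\ge1\\k+l\le D}}g_kg_l
  \ge g_0\sum_{m=2}^D(m-1)g_m=a_{i-1}a_{i+1}.\qedhere
\]
\end{proof}

\section{Proof of log-concavity and location of the peak}\label{sec:proof}

Apply Proposition \ref{prop:LC} to the ring $R$ of Section \ref{sec:ring} and
its block sums. The hypotheses hold by Proposition \ref{prop:finite} and Lemma
\ref{lem:hilbert}, with
\[
  N=\sum_{k=1}^n\lfloor n/k\rfloor,\qquad\delta=2n-1,\qquad d=d_n.
\]
We obtain nonnegative integers $c_0,\dots,c_d$, forming a log-concave sequence,
such that
\begin{equation}\label{eq:homog}
  V(s,t)\prod_{k=1}^n\bigl(s+(k-1)t\bigr)^{\lfloor n/k\rfloor}
  =\sum_{i=0}^dc_is^it^{d-i}.
\end{equation}
At $(s,t)=(\nu+1,1)$ the left side is $\phi_n(\nu)$. Hence $c_i=c_{n,i}$.

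To prove positivity we compute the two extreme coefficients. Setting $s=1$ and
letting $t\to0$ in \eqref{eq:homog} shows that $c_d$ is the number of walks in
\eqref{eq:walks}, so $c_d>0$. Next set $t=1$ and let $s\to0$. The product in
\eqref{eq:homog} vanishes to order exactly $n$. A walk in \eqref{eq:walks} has
at most $n$ entries equal to $1$, with equality only for $1,2,1,\dots,2,1$.
Therefore
\[
  c_0=\prod_{k=2}^n(k-1)^{\lfloor n/k\rfloor}>0.
\]
The inequality $c_i^{\,d}\ge c_0^{\,d-i}c_d^{\,i}$ now shows that every $c_i$
is positive. This proves Theorem \ref{thm:shifted}, and Theorem \ref{thm:main}
follows by Lemma \ref{lem:shift}.

\bigskip

We turn to the position of the peak. The function $j(\nu)=j_{\nu,1}$ is real
analytic for $\nu>-1$, because the zero is simple. We use Elbert's theorem that
it is concave for $\nu\ge0$ \cite{Elbert}. Let $\xi_n$ be the random variable
which takes the value $i$ with probability $a_{n,i}/\phi_n(1)$.

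\begin{proposition}[Central limit theorem]\label{prop:CLT}
The variables $(\xi_n-\mu n)/\sqrt n$ converge in distribution to a centred
normal law with variance
\[
  v=\frac{\pi^2}6-1-2\,\frac{j'(1)}{j(1)}
  +2\Bigl(\frac{j'(1)}{j(1)}\Bigr)^2-2\,\frac{j''(1)}{j(1)}
  \ \ge\ \frac{\pi^2}6-\frac32>0.
\]
\end{proposition}

\begin{proof}
The lower bound on $v$ follows from $j''(1)\le0$ and $2x-2x^2\le1/2$.

We have
$0\le\sigma_n(\nu)-j_{\nu,1}^{-2n}\le j_{\nu,2}^{-2n+2}\sigma_1(\nu)$, and the
ratio $j_{\nu,1}/j_{\nu,2}$ is continuous and less than $1$. Hence there is
$\kappa<1$ such that
\[
  \log\sigma_n(\nu)=-2n\log j(\nu)+O(\kappa^n)
\]
uniformly for $1/2\le\nu\le2$. For $|\tau|\le\log2$ we also have
$\log\frac{e^\tau+k}{1+k}=O(|\tau|/k)$. In the logarithm of
$\phi_n(e^\tau)/\phi_n(1)$, replace $\lfloor n/k\rfloor$ by $n/k$ and extend
the sum to all $k\ge1$. For $n\ge2$ this gives
\[
  \log\mathbb E\,e^{\tau\xi_n}
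  =n\Lambda(\tau)+O(|\tau|\log n)+O(\kappa^n),
\]
where
\[
  \Lambda(\tau)=\sum_{k\ge1}\frac1k\log\frac{e^\tau+k}{1+k}
  -2\log\frac{j(e^\tau)}{j(1)}.
\]
The function $\Lambda$ is analytic near $0$ and vanishes there. From
$\sum_k1/(k(k+1))=1$ and $\sum_k1/(k+1)^2=\pi^2/6-1$ we get $\Lambda'(0)=\mu$
and $\Lambda''(0)=v$. Taking $\tau=u/\sqrt n$, with $u$ a fixed real number, we
conclude that the moment generating function of $(\xi_n-\mu n)/\sqrt n$ tends
to $e^{vu^2/2}$. This implies convergence in distribution.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:peak}]
Suppose that $i_n\ge\mu n+3\eta\sqrt n$ for some $\eta>0$ and infinitely many
$n$. Let $I_n$ consist of the first $\lfloor\eta\sqrt n\rfloor$ integers
greater than $\mu n$, and $I_n'$ of the next $\lfloor\eta\sqrt n\rfloor$
integers. By Theorem \ref{thm:main} the coefficients are nondecreasing up to
the index $i_n$. Hence $\Pr(\xi_n\in I_n)\le\Pr(\xi_n\in I_n')$ for these $n$.
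Proposition \ref{prop:CLT} then gives
\[
  \int_0^\eta e^{-x^2/(2v)}\,dx\le\int_\eta^{2\eta}e^{-x^2/(2v)}\,dx,
\]
which is false. The case $i_n\le\mu n-3\eta\sqrt n$ is excluded in the same
way.
\end{proof}

\section{Higher quotients and Lommel polynomials}

The Lommel polynomials $R_{m,\nu}(z)$, which are polynomials in $1/z$, are
determined by $R_{-1,\nu}=0$, $R_{0,\nu}=1$ and
\begin{equation}\label{eq:lommel}
  R_{m+1,\nu}=\frac{2\nu}z\,R_{m,\nu+1}-R_{m-1,\nu+2}.
\end{equation}
Let $2\le M\le\infty$, and let $h$ be an integer with $1\le h\le M$. Define
rational functions $s_n^{h,M}(\nu)$ by
\[
  \sum_{n\ge1}s_n^{h,M}(\nu)\Bigl(\frac z2\Bigr)^{2n+h-2}=
  \begin{cases}
    J_{\nu+h}(z)/J_\nu(z),&M=\infty,\\[2pt]
    R_{M-h,\,\nu+h+1}(z)/R_{M,\,\nu+1}(z),&M<\infty.
  \end{cases}
\]
For $1\le k\le\min(M,n+h-1)$, put
\[
  b_k=\min(k,\,M+1-k),\qquad
  e_k=\Bigl\lceil\frac{\min(n,\,n+h-k)}{b_k}\Bigr\rceil,
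\]
and set
\[
  \phi_n^{h,M}(\nu)=s_n^{h,M}(\nu)\prod_k(\nu+k)^{e_k}.
\]
For $h=1$ and $M=\infty$ we have $e_k=\lfloor n/k\rfloor$, and we recover
$\phi_n$.

\begin{theorem}\label{thm:general}
The function $\phi_n^{h,M}$ is a polynomial of degree
$\sum_ke_k-(2n+h-2)$. Its coefficients in powers of $\nu+1$ are positive
integers and are log-concave. Its coefficients in powers of $\nu$ are strictly
log-concave.
\end{theorem}

\begin{proof}
We check each step of the preceding argument.

\smallskip
\emph{Walks.}
For $M=\infty$, let $r_k$ be as in Lemma \ref{lem:walks}. For $M<\infty$, put
$r_k=R_{M-k,\,\nu+k+1}/R_{M-k+1,\,\nu+k}$ for $1\le k\le M+1$. Then
$r_{M+1}=0$, and \eqref{eq:lommel} shows that \eqref{eq:cf} holds for $k\le M$.
In both cases $r_k$ is the generating function of the walks from $k$ to $k$
with entries in $[k,M]$. The series defining $s_n^{h,M}$ is the product
$r_1r_2\cdots r_h$. Cutting a walk from $1$ to $h$ after its last visits to
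$1,\dots,h-1$, we see that
\[
  s_n^{h,M}(\nu)=\sum_{(k_1,\dots,k_{2n+h-2})}\ \prod_l\frac1{\nu+k_l},
\]
summed over the walks from $1$ to $h$ with entries at most $M$.

\smallskip
\emph{The ring.}
Replace $P$ by
\[
  P'=\{(i,j):\ 0\le i\le n-1,\ \ 1\le j\le n+h-1,\ \ 1\le j-i\le M\}.
\]
This set is closed under componentwise minimum and maximum. Its least element
is $(0,1)$ and its greatest element is $(n-1,n+h-1)$.

If $p<p'$ in $P'$, then raising a suitable coordinate of $p$ by $1$ gives an
element of $P'$ which is at most $p'$. When $p$ and $p'$ differ in only one
coordinate, the new length lies between $|p|$ and $|p'|$. When they differ in
both, at least one of the lengths $|p|\pm1$ lies in $[1,M]$, because $M\ge2$.
Thus the maximal chains of $P'$ have $2n+h-2$ elements and correspond to the
walks above. The proof of Lemma \ref{lem:hilbert} now applies to the domain
$R'=\CC[X_p:p\in P']$, with exponent $2n+h-2$, and gives
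$V(\nu+1,1)=s_n^{h,M}(\nu)$.

\smallskip
\emph{Finiteness.}
The elements of length $k$ are $(i,i+k)$ with $0\le i<\min(n,n+h-k)$. Group
them according to $\lfloor i/b_k\rfloor$, which gives $e_k$ blocks. If
$(i,i+k)$ and $(i+g,i+g+k)$ lie in one block, with $g>0$, then $g<b_k$. Hence
$k-g\ge1$ and $k+g\le M$, so both factors on the right of \eqref{eq:uncross}
are indexed by elements of $P'$. The proof of Proposition \ref{prop:finite}
shows that $R'$ is finite over the subalgebra generated by the block sums.

\smallskip
\emph{Positivity.}
Proposition \ref{prop:LC} now gives
$\phi_n^{h,M}=\sum_{i=0}^dc_i(\nu+1)^i$, with $d=\sum_ke_k-(2n+h-2)$ and with
nonnegative, log-concave integer coefficients. Each walk has $n-1$ downward
steps, and so has at most $n=e_1$ entries equal to $1$. Equality holds for the
walk $1,2,1,\dots,2,1,2,3,\dots,h$. As in Section \ref{sec:proof}, it follows
that $c_0$ and $c_d$ are positive, and hence so are all the $c_i$. Lemma
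\ref{lem:shift} gives the last assertion.
\end{proof}

\begin{remark}
For $h=1$ and even $M$, the product $\prod_k(\nu+k)^{e_k}$ is, after a shift of
indices, the denominator in \cite[Conjecture 8.2]{KS}. The numerators in that
conjecture are therefore strictly log-concave in this case. For odd $M$, Kim
and Stanton give the middle factor $\nu+(M+1)/2$ the exponent $1$. This can be
smaller than our exponent, and Theorem \ref{thm:general} makes no assertion
about the numerator after that further cancellation.
\end{remark}

\end{document}
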